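\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Fact}[Lem]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\R{{\mathbb R}}
\newcommand\cF{{\mathcal F}}
\newcommand\cZ{{\mathcal Z}}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Sub-Pfaffian cell decomposition without stratification]
{Effective cell decomposition of restricted sub-Pfaffian sets without
  stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Binyamini and Vorobjov proved that restricted sub-Pfaffian sets have
  cylindrical cell decompositions whose complexity is polynomial in
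  the degree, provided that complexity is measured through connected
  components of semi-Pfaffian sets. Their proof is built on effective
  smooth stratification.

  We give a short proof of the same theorem that uses no
  stratifications and no derivatives. Its only quantitative inputs,
  both also needed in the original proof, are the Khovanskii bound on
  connected components and Gabrielov's theorem on closures of
  semi-Pfaffian sets. The role of smoothness is taken over by one
  observation: the local minima of a definable set for the
  lexicographic order are finite in number, and can be described by
  taking a closure.
\end{abstract}

\maketitle

\section{Statement of the main result}

\subsection{Setup}

Put $I=[0,1]$, and write $\pi_n$ for the projection of any cube $I^k$
with $k\ge n$ onto its first $n$ coordinates.

We fix a \emph{Pfaffian chain}: analytic functions $f_1,\dots,f_\ell$
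on an open box containing $I^p$, such that each partial derivative of
$f_i$ is a polynomial in the coordinates and in $f_1,\dots,f_i$. A
\emph{Pfaffian function} of degree $d$ on $I^k$ is a real polynomial
of degree $d$ in $x_1,\dots,x_k$ and the functions
$f_i(x_{j_1},\dots,x_{j_p})$. The chain may be applied to any tuple of
variables so that products of sets can be formed. For a given $k$,
these functions together form a chain of length at most $\ell k^p$.

\begin{Def}[semi- and sub-Pfaffian sets]
  A \emph{semi-Pfaffian set} is a subset $X\subset I^k$ given by a
  Boolean combination of conditions $f=0$ and $f>0$ with $f$ Pfaffian.
  Its \emph{format} is $k$, and its \emph{degree} is the sum of
  $\deg f$ over these conditions. A \emph{(restricted) sub-Pfaffian
    set} is a projection $\pi_n(X)$ of such a set. It is assigned the
  format and the degree of $X$.
\end{Def}

\begin{Def}[*-format and *-degree, \cite{bv}]\label{def:star}
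  Suppose that $Y=\bigcup_\beta\pi_n(X_\beta^\circ)$ is a finite
  union, where $X_\beta^\circ$ is a connected component of a
  semi-Pfaffian set $X_\beta$. The \emph{*-format} of this
  presentation is the largest format of an $X_\beta$. Its
  \emph{*-degree} is the sum of the degrees of the $X_\beta$.
\end{Def}

When we say that a set has a given format or degree, starred or not,
we mean that some presentation satisfies these upper bounds. As
in~\cite{bv}, $\const(\cF)$ denotes a quantity at most $\gamma(\cF)$,
and $\poly_\cF(D)$ a quantity at most $(D+1)^{\gamma(\cF)}$. The
function $\gamma$ may change between occurrences, and is effectively
computable from $p$, $\ell$ and the degrees of the equations of the
chain. We put $\poly_\cF(N,D)=\poly_\cF(N+D)$. We always have
$N,D\ge1$, and $\cF$ is at least the ambient dimension.

\subsection{Cell decompositions}

\begin{Def}[cylindrical cell decomposition]
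  The point $I^0$ has one cell decomposition, consisting of one cell.
  A \emph{cell decomposition} of $I^{m+1}$ is obtained from one of
  $I^m$ by choosing, over each cell $C$, continuous functions
  $0=s_1<\dots<s_q=1$. Its cells are the graphs and the bands
  \begin{equation}\label{eq:cells}
    \{(x,t): x\in C,\ t=s_i(x)\},\qquad
    \{(x,t): x\in C,\ s_i(x)<t<s_{i+1}(x)\}.
  \end{equation}
  The decomposition is \emph{compatible} with a set if that set is a
  union of cells.
\end{Def}

Cells are connected, and the images of the cells under $\pi_n$ form a
cell decomposition of $I^n$. Our purpose is to give a new proof of the
main theorem of~\cite{bv}.

\begin{Thm}[Binyamini--Vorobjov]\label{thm:main}
  Suppose that each of the sub-Pfaffian sets
  $Y_1,\dots,Y_N\subset I^n$ has *-format $\cF$ and *-degree $D$. Then
  $I^n$ has a cell decomposition, compatible with all of them, into
  $\poly_\cF(N,D)$ sub-Pfaffian cells of *-format $\const(\cF)$ and
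  *-degree $\poly_\cF(D)$.
\end{Thm}

The difficulty is that the complement of a sub-Pfaffian set is not
known to have (unstarred) format bounded independently of $D$. One
therefore cannot simply write down first-order formulas for the
exceptional sets that arise in the usual proof of cell decomposition.

We enclose these sets in sub-Pfaffian sets of bounded format and small
dimension, which are built from local lexicographic minima
(Lemmas~\ref{lem:minima} and~\ref{lem:hulls}). With their help we
encode a subset of $I^{n-1}\times I$ by two families of finite sets
(Lemma~\ref{lem:encode}), and show that a family of finite sets is
piecewise continuous (Lemma~\ref{lem:continuity}). An induction on $n$
then produces the cells (Proposition~\ref{prop:cells}), and
Theorem~\ref{thm:main} follows in~\S\ref{sec:proof}.

\subsection{Comparison with previous results}

Gabrielov and Vorobjov~\cite{gv:cells} constructed sub-Pfaffian cell
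decompositions after a linear change of coordinates, with cells whose
format grows with $D$. Theorem~\ref{thm:main} was proved
in~\cite{bv}, where it is applied to quantified formulas and to Betti
numbers, and we know of no independent proof. Binyamini, Novikov and
Zak~\cite{bnz} proved an analogous theorem for presharp structures.
Their axioms include a bound for complements, which is what is missing
here. Carmon's cell decomposition for analytically generated
structures~\cite{carmon} starts from a structure that already has
sharp cell decomposition.

The proof in~\cite{bv} uses the results recalled
in~\S\ref{sec:prelim}, including the fiberwise form of the closure
theorem. It also uses the effective stratification theorem
of~\cite{gv:strat} and a parametric extension of it. Fibers are cut
down by repeatedly stratifying sets of critical points. The cells are
then built by a double induction, during which one arranges constant
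ranks, removes the self-intersections of projected strata, and
stratifies the loci where two sections meet. The present proof needs
neither stratification theorem and none of this differential geometry.
Fiber cutting takes a single step, and a nearest point argument
replaces the implicit function theorem. The descent on the dimension
of the base is done for one set at a time, before any cell is built.

Two steps are taken from~\cite{bv}: selecting a cell by means of
connected components of a fibered product (Step~4 of
Proposition~\ref{prop:cells}), and the reduction in~\S\ref{sec:proof}.
Several other ingredients are classical. Controlling the frontier of a
projection by fiber cutting is standard in proofs of the theorem of
the complement, see~\cite{gab:complements}. Replacing a boundary by a
small set containing it is central to Wilkie's work~\cite{wilkie}.
Lexicographic minimization is a familiar device for definable choice,
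and our finiteness argument is the usual proof that a function has
countably many local extreme values. Local extrema of distance
functions were used by Gabrielov and Zell~\cite{gz} to count
components of limit sets. The use of sample points, and of the given
sets two at a time, goes back to Collins~\cite{collins};
see~\cite{basu} for the o-minimal setting. What appears to be new is
the use of \emph{local} lexicographic minima in place of
stratification, in Lemmas~\ref{lem:minima} and~\ref{lem:continuity}.

\section{Preliminaries on semi-Pfaffian sets}\label{sec:prelim}

We write $\overline A$ for the closure of $A$ and
$\partial A=\overline A\setminus A$ for its frontier. For
$A\subset I^m\times I^k$ and $x\in I^m$ we put
$A_x=\{y:(x,y)\in A\}$, and we say that $A$ has \emph{finite fibers}
if every $A_x$ is finite. The closure $\overline{A_x}$ of a fiber must
be distinguished from the fiber $(\overline A)_x$ of the closure.

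We use two quantitative results. Both concern semi-Pfaffian sets only,
and say nothing about their projections.

\begin{Fact}[Khovanskii \cite{khov}, Zell \cite{zell}]\label{fact:components}
  A semi-Pfaffian set of format $\cF$ and degree $D$ has
  $\poly_\cF(D)$ connected components.
\end{Fact}

\begin{Fact}[Gabrielov \cite{gab:closure}]\label{fact:closure}
  If $X\subset I^m\times I^k$ is semi-Pfaffian of format $\cF$ and
  degree $D$, then its \emph{fiberwise closure}
  $\{(x,y):y\in\overline{X_x}\}$ is semi-Pfaffian of format
  $\const(\cF)$ and degree $\poly_\cF(D)$.
\end{Fact}

For the version with the parameter $x$ see
\cite[Remark~5.4]{gv:survey}. Gabrielov's argument replaces the
defining functions by their Taylor polynomials at $y$, of an order
that depends only on the format and the degree, and then applies
semialgebraic quantifier elimination. The parameter enters only
through the Taylor coefficients, which are Pfaffian functions of
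$(x,y)$.

Sub-Pfaffian sets, their fibers and their closures are definable in
the o-minimal structure $\R_{\mathrm{an}}$ \cite{vdd:an}. We use this
only through the following qualitative properties, where
$\dim\emptyset=-\infty$.

\begin{Fact}[{\cite[Chapters 3 and 4]{vdd}}]\label{fact:dim}
  A definable subset of $\R$ is a finite union of points and
  intervals. A definable set that is countable, or has dimension at
  most $0$, is finite. For definable sets $A,A'$ we have
  \begin{gather*}
    \dim(A\cup A')=\max(\dim A,\dim A'),\\
    \dim\partial A\le\dim A-1,\qquad \dim\pi_n(A)\le\dim A,
  \end{gather*}
  and the last inequality is an equality if $\pi_n$ is finite-to-one
  on $A$.
\end{Fact}

\section{Cell decomposition of sub-Pfaffian sets}\label{sec:cells}

In this section format and degree are unstarred. We call a semi- or
sub-Pfaffian set \emph{controlled} if, as a set of that kind, it has
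format $\const(\cF)$ and degree $\poly_\cF(D)$. Thus a statement that
produces controlled sets from controlled sets asserts these bounds for
the output whenever the input has format $\cF$ and degree $D$. Such
statements may be composed $\const(\cF)$ times.

Controlled semi-Pfaffian sets are preserved by Boolean operations, and
by adding, permuting or identifying variables. A formula of length
$\const(\cF)$, built from controlled sub-Pfaffian sets and linear
conditions using only $\wedge$, $\vee$ and $\exists$, defines a
controlled sub-Pfaffian set: move the quantifiers to the front. All
variables range over $I$.

Let $\prec$ be the lexicographic order on $I^k$. Every nonempty
compact set has a least point for this order, found by minimizing the
coordinates one after another. We call $y$ a \emph{local minimum} of
$K\subset I^k$ if it is the least point of $K\cap U$ for some
neighborhood $U$ of $y$ in the Euclidean topology.

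\begin{Lem}[Local minima]\label{lem:minima}
  Let $X\subset I^m\times I^k$ be a controlled semi-Pfaffian set. Then
  \[
    \mu_m(X):=\{(x,y): y\text{ is a local minimum of }\overline{X_x}\}
  \]
  is a controlled semi-Pfaffian set with finite fibers, and
  $\pi_m(\mu_m(X))=\pi_m(X)$.
\end{Lem}

\begin{proof}
  Let $K$ be the fiberwise closure of $X$. Let $L$ be the fiberwise
  closure of $\{(x,y,z):z\in K_x,\ z\prec y\}$, with $(x,y)$ as the
  parameter. Then
  \[
    \mu_m(X)=\{(x,y)\in K:(x,y,y)\notin L\},
  \]
  which is a controlled semi-Pfaffian set by Fact~\ref{fact:closure}.

  Each local minimum of $K_x$ is the least point of $K_x\cap U$ for
  some open box $U$ with rational vertices. The fibers of $\mu_m(X)$
  are therefore countable, hence finite. Finally, if $X_x$ is empty
  then so is $K_x$, and otherwise the compact set $K_x$ has a least
  point.
\end{proof}

For a sub-Pfaffian set we do not describe the local minima and the
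frontier exactly. It is enough to enclose them in small controlled
sets.

\begin{Lem}\label{lem:hulls}
  Let $Y\subset I^m\times I^k$ be a controlled sub-Pfaffian set, where
  $m\ge0$. There are controlled sub-Pfaffian sets
  $\Min_m(Y),\Fr_m(Y)\subset I^m\times I^k$ such that for every
  $x\in I^m$:
  \begin{enumerate}
  \item[(a)] $\Min_m(Y)_x$ is finite and contains all local minima of
    $\overline{Y_x}$;
  \item[(b)] $\Fr_m(Y)_x$ has dimension at most $\dim Y_x-1$ and
    contains $\partial(Y_x)$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  Write $Y=\pi_{m+k}(X)$ with $X$ a controlled semi-Pfaffian set.
  Replacing $X$ by $\mu_{m+k}(X)$, we may assume that the projection
  $X\to Y$ is finite-to-one. Then $\dim X_x=\dim Y_x$ for all
  $x\in I^m$. By compactness, $\overline{X_x}$ projects onto
  $\overline{Y_x}$.

  (a) Take $\Min_m(Y)=\pi_{m+k}(\mu_m(X))$. If $y$ is a local minimum
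  of $\overline{Y_x}$, then the least point of $\overline{X_x}$ lying
  over $y$ is a local minimum of $\overline{X_x}$, because the
  coordinates of $y$ are compared first.

  (b) Take $\Fr_m(Y)=\pi_{m+k}(\{(x,w):w\in\partial(X_x)\})$. It is
  controlled by Fact~\ref{fact:closure}, and the dimension bound
  follows from Fact~\ref{fact:dim}. A point of $\partial(Y_x)$ lifts
  to a point of $\overline{X_x}$, and the lift cannot lie in $X_x$.
\end{proof}

A finite set $H$ with $\{0,1\}\subset H\subset I$ divides $I$ into
\emph{pieces}: the points of $H$, and the open intervals between
consecutive points.

\begin{Lem}[Encoding by finite sets]\label{lem:encode}
  Let $Y\subset I^m\times I$ be a controlled sub-Pfaffian set. There
  are controlled sub-Pfaffian sets $E,S\subset I^m\times I$ with
  finite fibers such that, for every $x\in I^m$, the set $E_x$
  contains $0$ and $1$, and $Y_x$ is the union of those pieces
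  determined by $E_x$ that meet $S_x$.
\end{Lem}

\begin{proof}
  Let $\rho(x,t)=(x,1-t)$, and put
  \begin{align*}
    E&=(I^m\times\{0,1\})\cup\Min_m(Y)\cup\rho\big(\Min_m(\rho(Y))\big)
       \cup\Fr_m(Y),\\
    S&=\{(x,t)\in Y: 2t=s+s'\text{ for some }s,s'\in E_x\}.
  \end{align*}
  These sets are controlled and have finite fibers by
  Lemma~\ref{lem:hulls}. The set $\overline{Y_x}$ is a finite union of
  disjoint closed intervals, possibly degenerate. Their endpoints are
  local minima or local maxima of $\overline{Y_x}$, so they lie in
  $E_x$. The set $\overline{Y_x}\setminus Y_x$ also lies in $E_x$.
  Hence $Y_x$ is a union of pieces. A piece contained in $Y_x$ meets
  $S_x$ at its midpoint, and the other pieces miss $S_x\subset Y_x$.
\end{proof}

We say that $Z\subset I^m\times I^k$ is \emph{continuous over}
$C\subset I^m$ if the following hold whenever $b_j\to b$ with
$b_j,b\in C$:
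\begin{enumerate}
\item[(C1)] if $y_j\in Z_{b_j}$ and $y_j\to y$, then $y\in Z_b$;
\item[(C2)] every $y\in Z_b$ is a limit of points $y_j\in Z_{b_j}$,
  defined for all large $j$.
\end{enumerate}
This property passes to subsets of $C$, and to finite unions of sets
$Z$. The next lemma is the main step.

\begin{Lem}[Piecewise continuity]\label{lem:continuity}
  Let $Z\subset I^m\times I^k$ be a controlled sub-Pfaffian set with
  finite fibers. There are controlled sub-Pfaffian sets
  \[
    I^m=B_0\supset B_1\supset\dots\supset B_{m+1}=\emptyset
  \]
  such that $Z$ is continuous over each $B_i\setminus B_{i+1}$.
\end{Lem}

\begin{proof}
  Given a controlled sub-Pfaffian set $B\subset I^m$, we construct
  another one $B'\subset B$ such that $\dim B'\le\dim B-1$ and $Z$ is
  continuous over $B\setminus B'$. Doing this $m+1$ times proves the
  lemma.

  For this construction we may replace $Z$ by $Z\cap(B\times I^k)$.
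  Using the maximum norm, put
  \begin{align*}
    W&=\{(b,r,x,y): b\in B,\ (x,y)\in Z,\ r=\|x-b\|\},\\
    P&=\{(b,r,x,y)\in\Min_m(W): b\in B,\ r>0\},\\
    B'&=B\cap\big(\pi_m(\Fr_0(Z))\cup\pi_m(\Fr_0(P))\big).
  \end{align*}
  These are controlled sub-Pfaffian sets. Both $Z$ and $P$ project
  into $B$ with finite fibers, so their dimensions are at most
  $\dim B$. Lemma~\ref{lem:hulls}(b), with no parameters, gives
  $\dim B'\le\dim B-1$. It also shows that no point of $\partial Z$ or
  $\partial P$ lies over $B\setminus B'$, that is,
  \begin{equation}\label{eq:closed}
    (\overline Z)_b=Z_b\quad\text{and}\quad(\overline P)_b=P_b
    \qquad\text{for all }b\in B\setminus B'.
  \end{equation}
  The first equality implies (C1).

  To prove (C2), let $b_j\to b$ with $b_j,b\in B\setminus B'$, and let
  $y\in Z_b$. By~\eqref{eq:closed} the set $(\overline Z)_b$ is
  finite, so there is a closed ball $U$ of positive radius centered at
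  $y$ with $(\overline Z)_b\cap U=\{y\}$. We have
  \[
    \overline{W_{b_j}}=\{(\|x-b_j\|,x,z):(x,z)\in\overline Z\}.
  \]
  The part of this set where $z\in U$ is compact and contains
  $(\|b-b_j\|,b,y)$. Let $(r_j,x_j,y_j)$ be its least point. Then
  \[
    r_j=\|x_j-b_j\|\le\|b-b_j\|\to0,
  \]
  so $x_j\to b$. Every accumulation point of the sequence $y_j$
  therefore lies in $(\overline Z)_b\cap U$, so $y_j\to y$. For large
  $j$ the point $y_j$ is interior to $U$, and then $(r_j,x_j,y_j)$ is
  a local minimum of $\overline{W_{b_j}}$.

  If $r_j>0$ for infinitely many $j$, then $(b_j,r_j,x_j,y_j)\in P$
  for infinitely many $j$. The limit $(b,0,b,y)$ then lies in
  $\overline P\setminus P$, contradicting~\eqref{eq:closed}. Hence for
  all large $j$ we have $x_j=b_j$, and
  $y_j\in(\overline Z)_{b_j}=Z_{b_j}$ by~\eqref{eq:closed}.
\end{proof}

We can now construct the cells. Below, \emph{clopen} means open and
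closed in the relative topology.

\begin{Prop}\label{prop:cells}
  Let $Y_1,\dots,Y_N\subset I^n$ be sub-Pfaffian sets of format $\cF$
  and degree $D$. Then $I^n$ has a cell decomposition, compatible with
  all of them, into $\poly_\cF(N,D)$ sub-Pfaffian cells. Each cell has
  the form $\pi_n(V)$, where $V$ is a clopen subset of a controlled
  semi-Pfaffian set.
\end{Prop}

\begin{proof}
  We use induction on $n$. There are at most $\cF$ stages, so the
  bounds obtained at the successive stages may be composed. The case
  $n=0$ is trivial. Let $n=m+1$.

  \smallskip
  \emph{Step 1: the base.}
  Let $E_\alpha,S_\alpha$ be the sets given by Lemma~\ref{lem:encode}
  for $Y_\alpha$, and let $\cZ$ be the family of these $2N$ sets. For
  $Z,Z'\in\cZ$, possibly equal, put
  \[
    T_{Z,Z'}=\{(x,s,t): s\in Z_x,\ t\in Z'_x,\ s<t\}
    \subset I^m\times I^2.
  \]
  Apply Lemma~\ref{lem:continuity} separately to each $Z\in\cZ$ and to
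  each $T_{Z,Z'}$. This gives at most $(m+2)(2N+4N^2)$ controlled
  sub-Pfaffian subsets of $I^m$. Each of them is constructed from at
  most two of the $Y_\alpha$, so the bounds on their formats and
  degrees do not involve $N$. Apply the inductive hypothesis to these
  subsets, and fix one of the $\poly_\cF(N,D)$ resulting cells $C$.

  For each of our chains, $C$ lies in a single difference
  $B_i\setminus B_{i+1}$. Hence all the sets $Z$ and $T_{Z,Z'}$ are
  continuous over $C$. So are the unions
  \[
    A=\bigcup_{Z\in\cZ}Z,\qquad
    T=\bigcup_{Z,Z'\in\cZ}T_{Z,Z'}=\{(x,s,t):s,t\in A_x,\ s<t\}.
  \]

  \smallskip
  \emph{Step 2: the sections.}
  Let $b_j\to b$ with $b_j,b\in C$, and write
  $A_b=\{t_1<\dots<t_q\}$. By (C2) there are points
  $t_{i,j}\in A_{b_j}$ with $t_{i,j}\to t_i$. For large $j$ these are
  all the points of $A_{b_j}$. Otherwise, along a subsequence, there
  would be further points $u_j\in A_{b_j}$ converging to a limit, and
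  this limit is some $t_i$ by (C1). The pairs formed by $u_j$ and
  $t_{i,j}$ in increasing order would lie in $T_{b_j}$ and converge to
  $(t_i,t_i)\notin T_b$, contradicting (C1) for $T$.

  Thus the cardinality $q$ of $A_x$ is locally constant, hence
  constant on the connected set $C$, and the points
  \[
    0=s_1(x)<\dots<s_q(x)=1
  \]
  of $A_x$ are continuous functions of $x\in C$. We use them to form
  the cells~\eqref{eq:cells}. These cells are sub-Pfaffian: they are
  defined by saying that $x\in C$ and that there exist
  $t_1<\dots<t_q$ in $A_x$ with $t=t_i$, respectively $t_i<t<t_{i+1}$.

  \smallskip
  \emph{Step 3: compatibility.}
  Let $Z\in\cZ$. The set $\{x\in C:s_i(x)\in Z_x\}$ is closed in $C$
  by (C1) for $Z$. It is also open: if $t_i\in Z_b$ in Step~2, then by
  (C2) for $Z$ we may choose $t_{i,j}\in Z_{b_j}$, and
  $t_{i,j}=s_i(b_j)$ for large $j$. So this set is empty or all of
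  $C$.

  Let $(x,t)$ and $(x',t')$ lie in the same cell over $C$. There is an
  increasing homeomorphism of $I$ that sends each $s_i(x)$ to
  $s_i(x')$, and $t$ to $t'$. By the previous paragraph it maps
  $(E_\alpha)_x$ onto $(E_\alpha)_{x'}$ and $(S_\alpha)_x$ onto
  $(S_\alpha)_{x'}$. By Lemma~\ref{lem:encode} it therefore maps
  $(Y_\alpha)_x$ onto $(Y_\alpha)_{x'}$. Hence $(x,t)\in Y_\alpha$ if
  and only if $(x',t')\in Y_\alpha$.

  \smallskip
  \emph{Step 4: the bounds.}
  Write each $Z\in\cZ$ as $\pi_n(X_Z)$, with $X_Z$ a controlled
  semi-Pfaffian set. The finite set $Z_x$ is a continuous image of
  $X_Z\cap\pi_m^{-1}(x)$, so it has $\poly_\cF(D)$ points by
  Fact~\ref{fact:components}. Hence $q\le 2N\poly_\cF(D)$, and the
  total number of cells is $\poly_\cF(N,D)$.

  By induction $C=\pi_m(V)$, with $V$ clopen in a controlled
  semi-Pfaffian set $X$. Consider the band between $s_i$ and
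  $s_{i+1}$. By Step~3 the graphs of these two functions are contained
  in some $Z\in\cZ$ and $Z'\in\cZ$ respectively. Let $\widehat X$ be
  the controlled semi-Pfaffian set of all $(x,t,s,s',u,v,v')$ such
  that
  \[
    (x,u)\in X,\qquad (x,s,v)\in X_Z,\qquad (x,s',v')\in X_{Z'},
    \qquad s<t<s'.
  \]
  The condition $(x,u)\in V$ defines a clopen subset of $\widehat X$,
  on which $x\in C$ and $s,s'\in A_x$. The conditions
  $(s,s')=(s_a(x),s_{a'}(x))$, for $1\le a,a'\le q$, split this subset
  into finitely many disjoint closed sets, so each of these is clopen
  in $\widehat X$. The one with $(a,a')=(i,i+1)$ projects onto the
  band. For the graph of $s_i$, take $Z'=Z$, replace $s<t<s'$ by
  $s=t=s'$, and use $(a,a')=(i,i)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to pass from format and degree to their starred versions,
which we do as in~\cite{bv}. Write
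$Y_\alpha=\bigcup_\beta\pi_n(X_{\alpha,\beta}^\circ)$ according to
Definition~\ref{def:star}. After multiplying the sets
$X_{\alpha,\beta}$ and their components by cubes, we may assume that
they all lie in $I^\cF$. A nonempty semi-Pfaffian set of degree $0$ is
the whole cube, so there are at most $ND+1$ distinct sets
$X_{\alpha,\beta}$, each of degree at most $D$.

Apply Proposition~\ref{prop:cells} to these sets in $I^\cF$. Since
cells are connected, each component $X_{\alpha,\beta}^\circ$ is a
union of cells. The images of the cells under $\pi_n$ therefore form a
sub-Pfaffian cell decomposition of $I^n$ that is compatible with every
$Y_\alpha$ and has $\poly_\cF(N,D)$ cells.

Each of these images equals $\pi_n(V)$, where $V$ is clopen in a
semi-Pfaffian set $X$ of format $\const(\cF)$ and degree
$\poly_\cF(D)$. The set $V$ is a union of connected components of $X$,
and there are $\poly_\cF(D)$ of them by Fact~\ref{fact:components}.
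Listing one copy of $X$ for each such component gives a presentation
of the cell with *-format $\const(\cF)$ and *-degree $\poly_\cF(D)$.

All the bounds were obtained from the effective bounds of
Facts~\ref{fact:components} and~\ref{fact:closure} by explicit sums,
products and compositions, so they are effective. This proves
Theorem~\ref{thm:main}.\qed

\end{document}
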